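\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{bbm,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\def\bar{\overline}
\def\sub{\subseteq}
\def\isoto{\overset{\sim}{\longrightarrow}}
\def\epsilon{\varepsilon}
\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\col{\operatorname{col}}
\def\row{\operatorname{row}}
\def\gr{\operatorname{gr}}
\def\pr{\operatorname{pr}}
\def\str{\operatorname{str}}
\def\low{\operatorname{low}}
\def\Mat{\operatorname{Mat}}
\def\End{\operatorname{End}}
\def\Yns{Y_n(\sigma)}
\def\Ynls{Y_{n,l}(\sigma)}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\kk{{\mathbbm k}}
\def\a{\mathfrak a}
\def\g{\mathfrak g}
\def\gl{\mathfrak{gl}}
\def\h{\mathfrak h}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\t{\mathfrak t}
\def\uu{\mathfrak u}
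\def\cF{\mathcal F}
\def\te{\tilde e}
\def\ev{{\bar 0}}
\def\od{{\bar 1}}

\title{\boldmath Reduced shifted super Yangians and reduced finite $W$-superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $e$ be an even nilpotent element of a general linear Lie superalgebra $\g$ over an algebraically closed field of characteristic $p>0$. We show that the finite $W$-superalgebra $U(\g,e)$ is a truncated shifted super Yangian, and we compute the image of each generator of the $p$-centre of the Yangian under this isomorphism. It follows that the two $p$-centres coincide, and we obtain generators and relations for every reduced finite $W$-superalgebra of $(\g,e)$, including the restricted one. This extends theorems of Goodwin--Topley and Nguyen--Senesi from $\gl_N$ to $\gl_{M|N}$, and sharpens them for $\gl_N$.
\end{abstract}

\maketitle

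\section{Introduction}

Let $V$ be a finite dimensional superspace over an algebraically closed field $\kk$ of characteristic $p>0$, and let $\g=\gl(V)$. Each simple $\g$-module is a module for one of the reduced enveloping algebras $U_\eta(\g)$, where $\eta$ is an even linear form on $\g$. For a reductive Lie algebra and a nilpotent form $\chi$, Premet \cite{Pr} proved that $U_\chi(\g)$ is a matrix algebra over a much smaller algebra, the {\em restricted finite $W$-algebra}. Wang--Zhao \cite{WZ} found the analogue for basic classical Lie superalgebras; see also \cite{ZS}. The purpose of this paper is to describe these smaller algebras by generators and relations for $\gl(V)$.

We first review the case where $V$ is purely even. Over $\C$, Brundan--Kleshchev \cite{BK} identified the finite $W$-algebra $U(\g,e)$ with a truncated shifted Yangian $\Ynls$. Goodwin--Topley defined $U(\g,e)$ over $\kk$ in \cite{GT1}, and showed in \cite{GT2} that there is again an isomorphism $\phi:\Ynls\to U(\g,e)$. Each side now has a $p$-centre: that of $U(\g,e)$ is inherited from $U(\g)$, and that of the Yangian was constructed by Brundan--Topley \cite{BT}. The main theorem of \cite{GT3} says that $\phi$ induces an isomorphism between the quotients at the trivial characters of the $p$-centres. That paper asks whether $\phi$ identifies the $p$-centres themselves. Nguyen--Senesi \cite[Theorem 11.8]{NS} have recently proved that it does, for every pyramid, using baby comultiplications and the generic \'etaleness of the Miura map. Theirs is the closest result to ours.

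For superalgebras, Peng \cite{Pe} established the isomorphism over $\C$. In characteristic $p$ the centre of the super Yangian was found by Chang--Hu \cite{CH}, presentations for arbitrary parity sequences were given by Hu \cite{Hu}, and the shifted super Yangian of $\gl_{1|1}$ was studied in \cite{CHW}. We know of no earlier modular version of Peng's isomorphism for general $e$, nor of its restricted form.

To state our theorem, we fix a pyramid $\pi$ with $n$ rows, each declared to be even or odd. It determines an even nilpotent element $e\in\g$, the dual form $\chi$, and a decomposition $\g=\p\oplus\m$; every even nilpotent orbit arises in this way. It also determines a truncated shifted super Yangian $\Ynls$ with PBW generators $D_i^{(r)}$, $E_{i,j}^{(r)}$, $F_{i,j}^{(r)}$. We write $\gr'_r w\in S(\p)$ for the symbol of $w\in U(\g,e)\sub U(\p)$ in Kazhdan degree $r$. We write $\xi:S(\p)\to U(\p)$ for the ring homomorphism which kills odd vectors and sends an even vector $x$ to $x^p-x^{[p]}$. Full definitions are given in Sections \ref{S:prelims}--\ref{S:cent}.

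\begin{Theorem}\label{T:main}
The following hold for every pyramid, every choice of parities and every prime $p$.
\begin{enumerate}
\item[(a)] Peng's formulas define an isomorphism $\phi:\Ynls\isoto U(\g,e)$.
\item[(b)] For all $i$ we have
$$
\phi\big(D_i(u)D_i(u-1)\cdots D_i(u-p+1)\big)=1+\sum_{r>0}\xi\big(\gr'_r\phi(D_i^{(r)})\big)\,(u^p-u)^{-r},
$$
and for all even $E_{i,j}^{(r)}$ and $F_{i,j}^{(r)}$ we have
$$
\phi(E_{i,j}^{(r)})^p=\xi\big(\gr'_r\phi(E_{i,j}^{(r)})\big),\qquad
\phi(F_{i,j}^{(r)})^p=\xi\big(\gr'_r\phi(F_{i,j}^{(r)})\big).
$$
\item[(c)] $\phi(Z_p(\Ynls))=Z_p(\g,e)$.
\item[(d)] For every even form $\eta$ which agrees with $\chi$ on $\m$, the map $\phi$ induces an isomorphism $Y_{n,l}^\eta(\sigma)\isoto U_\eta(\g,e)$. For $\eta=\chi$ this is an isomorphism $Y_{n,l}^{[p]}(\sigma)\isoto U^{[p]}(\g,e)$ of restricted quotients.
\end{enumerate}
\end{Theorem}

The algebra $Y^\eta_{n,l}(\sigma)$ is defined in \S\ref{ss:pY} by generators and relations, with constants computed explicitly from $\eta$. It controls the representation theory of $U_\eta(\g)$.

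\begin{Corollary}\label{C:morita}
For $\eta$ as in {\rm (d)} we have $U_\eta(\g)\cong\Mat_\delta(Y_{n,l}^\eta(\sigma))$, where $\delta=p^{\dim\m_\ev}2^{\dim\m_\od}$.
\end{Corollary}

When $V$ is purely even, (a) is \cite[Theorem 4.3]{GT2}, (c) is \cite[Theorem 11.8]{NS}, and the case $\eta=\chi$ of (d) is \cite[Theorem 1.1]{GT3}. Part (b) is more precise than these statements. It turns the congruences of \cite[Lemma 6.1]{GT3} into equalities, and tells us which character of the Yangian $p$-centre belongs to a given $\eta$. Related exact formulas, for adjacent roots under baby comultiplications, appear in \cite[Section 10]{NS}. Our proof does not depend on that work.

The main idea is to vary the pyramid. If the steps of $\pi$ are wide enough, then $U(\g,e)$ has so few elements of small degree that a given identity in (b) is forced by degrees, weights and a commutative calculation. Any pyramid can be widened by inserting columns. After applying the Miura map the new columns can be removed again by a specialization, which resembles a baby comultiplication of \cite{BK} followed by a character. This carries the identity back to $\pi$.

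The paper is arranged as follows. Section \ref{S:prelims} contains notation and two elementary lemmas. In Section \ref{S:YandW} we prove (a) and the injectivity of the Miura map. Section \ref{S:cent} describes the $p$-centres and the reduced algebras. In Section \ref{S:wide} we study elements of small degree and the widening of pyramids, and in Section \ref{S:proof} we complete the proof.

We treat only type A. The corresponding questions for orthogonal, symplectic and orthosymplectic algebras are not settled here.

\section{Preliminaries and recollection}\label{S:prelims}

All brackets are supercommutators. An {\em ordered monomial} in a family of homogeneous elements contains each odd element at most once. It is {\em $p$-restricted} if all its exponents are less than $p$.

\subsection{A useful identity}
Since $\prod_{k=0}^{p-1}(t-k)=t^p-t$, for any element $z$ of a $\kk$-algebra we have
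\begin{equation}\label{e:AS}
\prod_{k=0}^{p-1}\Big(1+\frac{z}{u-k}\Big)=1+\frac{z^p-z}{u^p-u}.
\end{equation}
The next observation is also used in \cite[\S3.1]{NS}.

\begin{Lemma}\label{L:norm}
Let $D(u)=1+\sum_{r>0}D^{(r)}u^{-r}$ have commuting coefficients. There are unique elements $B^{[r]}$ such that
$$
D(u)D(u-1)\cdots D(u-p+1)=1+\sum_{r>0}B^{[r]}(u^p-u)^{-r}.
$$
Each $B^{[r]}$ is a universal linear combination of products $D^{(r_1)}\cdots D^{(r_m)}$ with $\sum r_i\le rp$.
\end{Lemma}

\begin{proof}
The left hand side is invariant under $u\mapsto u+1$. If an invariant series has leading term $bu^{-m}$, then the coefficient of $u^{-m-1}$ gives $mb=0$, so $p$ divides $m$. Subtracting $b(u^p-u)^{-m/p}$ and repeating gives the expansion. The $B^{[r]}$ are related to the coefficients of $u^{-p},u^{-2p},\dots$ by a unitriangular linear change of variables, which gives the other claims.
\end{proof}

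\subsection{A lemma on supercommutators}
The following is a form of the Serre presentation which is valid in every characteristic.

\begin{Lemma}\label{L:serre}
Let $x_i(r)$, for $1\le i<n$ and $r\ge0$, be homogeneous elements of an associative superalgebra, with parity depending only on $i$. Suppose that
\begin{enumerate}
\item[(i)] $[x_i(r),x_j(s)]=0$ if $|i-j|\ne1$;
\item[(ii)] $[x_i(r+1),x_{i+1}(s)]=[x_i(r),x_{i+1}(s+1)]$;
\item[(iii)] $[x_i(0),[x_i(0),x_j(r)]]=0$ if $|i-j|=1$;
\item[(iv)] $[[x_{i-1}(r),x_i(0)],[x_i(0),x_{i+1}(s)]]=0$.
\end{enumerate}
Put $x_{i,i+1}(r)=x_i(r)$ and $x_{i,j+1}(r)=[x_{i,j}(r),x_j(0)]$. Then
\begin{enumerate}
\item[(a)] $[x_{i,j}(r),x_{j,k}(s)]=x_{i,k}(r+s)$;
\item[(b)] $[x_{i,j}(r),x_k(s)]=0$ unless $k=i-1$ or $k=j$.
\end{enumerate}
In particular, the span of the $x_{i,j}(r)$ is closed under brackets, and $[x_{i,j}(r),x_{i,j}(r)]=0$.
\end{Lemma}

\begin{proof}
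By (i), part (b) holds for $k<i-1$ and for $k>j$. Recall that $[[a,b],c]=[a,[b,c]]$ whenever $[a,c]=0$. For $j>i+1$ this and (ii) give
$$
[x_{i,j}(r),x_j(s)]=[x_{i,j-1}(r),[x_{j-1}(s),x_j(0)]]=[[x_{i,j-1}(r),x_{j-1}(s)],x_j(0)].
$$
So (a) for $k=j+1$ follows by induction on $j$, starting from (ii). The general case follows by induction on $k$, using the same rule.

Now let $i\le k<j$. By (a), $x_{i,j}(r)$ is obtained from $x_{\max(i,k-1),\min(j,k+2)}(r)$ by bracketing with elements already known to supercommute with $x_k(s)$. So we may assume that $k-1\le i$ and $j\le k+2$. The case $j-i=1$ is (i). For $|k-k'|=1$, conditions (i)--(iii) give
$$
[x_k(s),[x_k(0),x_{k'}(r)]]=\pm[x_k(0),[x_k(s),x_{k'}(r)]]=\pm[x_k(0),[x_k(0),x_{k'}(r+s)]]=0,
$$
which settles the case $j-i=2$. Using this case and (ii), we find
$$
[x_{k-1,k+2}(r),x_k(s)]=\pm[x_{k-1,k+1}(r),[x_k(0),x_{k+1}(s)]],
$$
which vanishes by (iv). This proves (b). The last claims follow because $x_{i,j}(r)$ is an iterated bracket of elements $x_k(s)$ with $i\le k<j$.
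\end{proof}

\subsection{Combinatorial notation}
A {\em pyramid} $\pi$ consists of $n$ unbroken rows of boxes, numbered from top to bottom, each resting entirely on the next. The row lengths are $0<p_1\le\dots\le p_n=l$, and the columns are numbered $1,\dots,l$ from left to right. For $i\le j$, row $j$ projects beyond row $i$ by $s_{i,j}$ boxes on the right and by $s_{j,i}$ boxes on the left. The {\em shift matrix} is $\sigma=(s_{i,j})$. Note that $p_{i+1}-p_i=s_{i,i+1}+s_{i+1,i}$.

Row $i$ carries a sign $\kappa_i\in\{\pm1\}\sub\Z$, and is called even if $\kappa_i=1$ and odd otherwise. For a box $a$ we put $\kappa(a)=\kappa_{\row(a)}$. We use the index sets
$$
J=\{(i,j,r)\mid 1\le i,j\le n,\ s_{i,j}<r\le s_{i,j}+p_{\min(i,j)}\},\qquad J_\ev=\{(i,j,r)\in J\mid\kappa_i=\kappa_j\}.
$$

\subsection{Nilpotent elements and their centralizers}
Let $V$ have a basis indexed by the boxes, with the parities of their rows, and let $\g=\gl(V)$ have matrix units $e_{a,b}$. Let $\g(r)$ be spanned by the $e_{a,b}$ with $\col(b)-\col(a)=r$, and put
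$$
\h=\g(0),\qquad\n=\bigoplus_{r>0}\g(r),\qquad\p=\h\oplus\n,\qquad\m=\bigoplus_{r<0}\g(r).
$$
Let $\t\sub\h$ be the space of diagonal matrices. For $r\ge s_{i,j}$, let $c_{i,j}^{(r)}$ be the sum of the $e_{a,b}\in\g(r)$ with $\row(a)=i$ and $\row(b)=j$. We put $e=\sum_ic_{i,i}^{(1)}$ and $\chi(x)=\str(ex)$. The even form $\chi$ vanishes on $\g(r)$ for $r\ne-1$.

As $e$ is even, its centralizer does not depend on the parities. So by \cite[\S2.5]{GT3} the elements $c_{i,j}^{(r-1)}$ with $(i,j,r)\in J$ form a basis of $\g^e\sub\p$. Matrix multiplication gives
\begin{equation}\label{e:cc}
[c_{i,j}^{(r)},c_{j,k}^{(s)}]=c_{i,k}^{(r+s)}\quad\text{if $i<j<k$ or $i>j>k$.}
\end{equation}
Rows $i$ and $j$ share $p_{\min(i,j)}$ columns, so $\g^e$ and $\h$ have the same even and odd dimensions.

\subsection{Enveloping algebras}
We write $x^{[m]}$ for the $m$th power of a matrix $x$. In $U(\g)$ we impose the usual supercommutator relations together with $y^2=y^{[2]}$ for odd $y$. The latter relations are redundant for $p>2$, and ensure that the PBW theorem holds for $p=2$. We put $S(\g)=S(\g_\ev)\otimes\Lambda(\g_\od)$. The ordered monomials in the matrix units span a subring $U(\g_\Z)$ of $U(\g_\C)$, and $U(\g)=U(\g_\Z)\otimes_\Z\kk$. The same conventions apply to $\p$ and $\h$.

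We give $e_{a,b}$ the {\em weight} $\epsilon_{\row(a)}-\epsilon_{\row(b)}\in\Z^n$, and this grades all these algebras. The {\em Kazhdan filtration} $\cF'_d$ is defined by placing $\g(r)$ in degree $r+1$. We have $\gr'U(\p)=S(\p)$. Brackets lower Kazhdan degree by one, and induce the Poisson bracket on $S(\p)$ which extends the bracket of $\p$. The ordinary degree on $S(\p)$ is called {\em polynomial degree}. On $U(\h)$ the Kazhdan filtration is the PBW filtration.

For even $x\in\g$ the element $x^p-x^{[p]}$ is central in $U(\g)$, and depends $p$-semilinearly on $x$. So there is a $p$-semilinear ring homomorphism $\xi:S(\g)\to U(\g)$ with $\xi(x)=x^p-x^{[p]}$ for even $x$ and $\xi(y)=0$ for odd $y$. It is injective on $S(\g_\ev)$, commutes with conjugation by even invertible matrices, and multiplies weights by $p$. If $f\in S(\p)$ is even and of Kazhdan degree $r$, then
\begin{equation}\label{e:xitop}
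\xi(f)\in\cF'_{rp}U(\p)\quad\text{and}\quad\gr'_{rp}\xi(f)=f^p.
\end{equation}
Indeed, it suffices to check this on monomials in matrix units, and an even monomial involving an odd vector has square zero.

\section{Shifted super Yangians and $W$-superalgebras}\label{S:YandW}

\subsection{Shifted super Yangians}
The superalgebra $\Yns$ has even generators $D_i^{(r)}$ for $1\le i\le n$ and $r>0$. For $1\le i<n$ it has generators $E_i^{(r)}$ for $r>s_{i,i+1}$ and $F_i^{(r)}$ for $r>s_{i+1,i}$, which are even exactly when $\kappa_i=\kappa_{i+1}$. Put $D_i^{(0)}=1$, $D_i(u)=\sum_rD_i^{(r)}u^{-r}$ and $D_i(u)^{-1}=\sum_rD_i'^{(r)}u^{-r}$. The relations are
\begin{align*}
[D_i^{(r)},D_j^{(s)}]&=0,\\
[D_i^{(r)},E_j^{(s)}]&=\kappa_i(\delta_{i,j}-\delta_{i,j+1})\textstyle\sum_{t=0}^{r-1}D_i^{(t)}E_j^{(r+s-1-t)},\\
[D_i^{(r)},F_j^{(s)}]&=\kappa_i(\delta_{i,j+1}-\delta_{i,j})\textstyle\sum_{t=0}^{r-1}F_j^{(r+s-1-t)}D_i^{(t)},\\
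[E_i^{(r)},F_j^{(s)}]&=-\delta_{i,j}\kappa_{i+1}\textstyle\sum_{t=0}^{r+s-1}D_i'^{(r+s-1-t)}D_{i+1}^{(t)},\\
[E_i^{(r)},E_i^{(s)}]&=\kappa_{i+1}\textstyle\sum_{t=r}^{s-1}E_i^{(t)}E_i^{(r+s-1-t)}\quad(r\le s),\\
[F_i^{(s)},F_i^{(r)}]&=\kappa_{i+1}\textstyle\sum_{t=r}^{s-1}F_i^{(r+s-1-t)}F_i^{(t)}\quad(r\le s),\\
[E_i^{(r+1)},E_{i+1}^{(s)}]&-[E_i^{(r)},E_{i+1}^{(s+1)}]=\kappa_{i+1}E_i^{(r)}E_{i+1}^{(s)},\\
[F_{i+1}^{(s)},F_i^{(r+1)}]&-[F_{i+1}^{(s+1)},F_i^{(r)}]=\kappa_{i+1}F_{i+1}^{(s)}F_i^{(r)},
\end{align*}
together with the following, where $Z$ stands for either $E$ or $F$:
\begin{align}
[Z_i^{(r)},Z_j^{(s)}]&=0\quad(|i-j|>1),\label{e:far}\\
[Z_i^{(r)},[Z_i^{(s)},Z_j^{(t)}]]+[Z_i^{(s)},[Z_i^{(r)},Z_j^{(t)}]]&=0\quad(|i-j|=1),\label{e:cubic}\\
[Z_i^{(r)},[Z_i^{(r)},Z_j^{(t)}]]&=0\quad(|i-j|=1),\label{e:diag}\\
[[Z_{i-1}^{(r)},Z_i^{(t)}],[Z_i^{(t)},Z_{i+1}^{(s)}]]&=0,\label{e:quartic}\\
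(Z_{i,j}^{(r)})^2&=0\quad(\kappa_i\ne\kappa_j).\label{e:square}
\end{align}
Here $Z_{i,i+1}^{(r)}=Z_i^{(r)}$, and for $j>i+1$ we define
\begin{equation}\label{e:Eij}
\begin{aligned}
E_{i,j}^{(r)}&=[E_{i,j-1}^{(r-s_{j-1,j})},E_{j-1}^{(s_{j-1,j}+1)}]&&(r>s_{i,j}),\\
F_{i,j}^{(r)}&=[F_{j-1}^{(s_{j,j-1}+1)},F_{i,j-1}^{(r-s_{j,j-1})}]&&(r>s_{j,i}).
\end{aligned}
\end{equation}
The {\em truncated shifted super Yangian} $\Ynls$ is the quotient of $\Yns$ by the ideal generated by the $D_1^{(r)}$ with $r>p_1$. We keep the same names for elements of the quotient.

These are the relations of \cite{Pe}, in the form given in \cite[Definition 2.1]{LP}, with three additions which are redundant when $2$ is invertible. First, \eqref{e:diag} then follows from \eqref{e:cubic}. Second, \eqref{e:quartic} is imposed there only for odd $Z_i^{(t)}$; for even $Z_i^{(t)}$ it follows on applying $(\ad Z_i^{(t)})^2$ to $[Z_{i-1}^{(r)},Z_{i+1}^{(s)}]=0$. Third, $Z_{i,j}^{(r)}$ is an iterated bracket of one generator $a_k$ for each $i\le k<j$. Lemma \ref{L:serre} applies to $x_k(m)=\delta_{m,0}a_k$ and gives $[Z_{i,j}^{(r)},Z_{i,j}^{(r)}]=0$, whence \eqref{e:square}. If all rows are even we recover the algebras of \cite{GT3}, since all our relations hold there by \cite[Lemma 3.2]{GT3}.

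For $r>s_{i,j}$ we write $X_{i,j}^{(r)}$ for $E_{i,j}^{(r)}$, $D_i^{(r)}$ or $F_{j,i}^{(r)}$, according as $i<j$, $i=j$ or $i>j$.

\begin{Lemma}\label{L:span}
The ordered monomials in the $X_{i,j}^{(r)}$, taken in any fixed order, span $\Yns$. Those involving only indices $(i,j,r)\in J$ span $\Ynls$.
\end{Lemma}

\begin{proof}
We use the loop filtration, as in \cite{BT,GT3}. Filter either algebra by giving a generator with superscript $r$ degree $r-1$. For $r\ge0$ let $d_i(r)$, $x_i(r)$, $y_i(r)$ be the symbols of $D_i^{(r+1)}$, $E_i^{(s_{i,i+1}+r+1)}$, $F_i^{(s_{i+1,i}+r+1)}$. The leading terms of the relations show that the $x_i(r)$ and the $y_i(r)$ each satisfy the hypotheses of Lemma \ref{L:serre}, that the $d_i(r)$ commute, and that
\begin{gather*}
[d_i(r),x_j(s)]=\kappa_i(\delta_{i,j}-\delta_{i,j+1})x_j(r+s),\qquad
[d_i(r),y_j(s)]=\kappa_i(\delta_{i,j+1}-\delta_{i,j})y_j(r+s),\\
[x_i(r),y_j(s)]=\delta_{i,j}\kappa_{i+1}\big(d_i(m)-d_{i+1}(m)\big),\quad\text{where } m=r+s+p_{i+1}-p_i.
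\end{gather*}
By Lemma \ref{L:serre} and the Leibniz rule, the span of the $x_{i,j}(r)$, $d_i(r)$, $y_{i,j}(r)$ is stable under bracketing with the generators, so it is closed under brackets. Up to sign these elements are the symbols of the $X_{i,j}^{(r)}$, and the odd ones square to zero by \eqref{e:square}. Hence their ordered monomials span the associated graded algebra. This proves the first claim.

In $\gr\Ynls$ we have $d_1(r)=0$ for $r\ge p_1$. Suppose that $d_i(r)=0$ for $r\ge p_i$. Bracketing with $x_i(0)$ and $y_i(0)$ gives $x_i(r)=y_i(r)=0$, and so $x_{i,j}(r)=y_{i,j}(r)=0$, for $r\ge p_i$. The formula for $[x_i(r),y_i(0)]$ then gives $d_{i+1}(m)=0$ for $m\ge p_{i+1}$. The second claim follows by induction on $i$.
\end{proof}

\subsection{Finite $W$-superalgebras}
Let $\m_\chi=\{x-\chi(x)\mid x\in\m\}$, and let $\pr:U(\g)\to U(\p)$ be the projection along $U(\g)\m_\chi$. We define $U(\g,e)$ to be the set of $w\in U(\p)$ such that, for all matrix units $x\in\m$ and all $t\in\kk$,
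\begin{equation}\label{e:W}
\pr(\Ad(1+tx)w)=w\ \text{ if $x$ is even},\qquad\pr(\ad(x)w)=0\ \text{ if $x$ is odd}.
\end{equation}
Taking the coefficient of $t$ shows that the second equation holds for even $x$ too. Therefore $\m_\chi w\sub U(\g)\m_\chi$, and it follows that $U(\g,e)$ is a subalgebra of $U(\p)$. When all rows are even this is the definition in \cite[\S3.2]{GT3}.

We recall the elements introduced in \cite[Section 9]{BK} and \cite[Section 9]{Pe}. Let $\rho_c=\sum_{i=1}^n\kappa_i-\sum_{\col(a)\ge c}\kappa(a)$, and for $e_{a,b}\in\p$ put
$$
\te_{a,b}=(-1)^{\col(b)-\col(a)}\big(\kappa(a)e_{a,b}+\delta_{a,b}\rho_{\col(a)}\big).
$$
For $0\le k\le n$ and $r>0$ define
\begin{equation}\label{e:T}
T_{i,j;k}^{(r)}=\sum(-1)^{|\{t<s\,\mid\,\row(b_t)\le k\}|}\,\te_{a_1,b_1}\cdots\te_{a_s,b_s}.
\end{equation}
The sum is over all {\em paths}, by which we mean sequences of $s\ge1$ {\em steps} $(a_t,b_t)$ such that
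\begin{itemize}
\item $\col(a_t)\le\col(b_t)$ for all $t$, and $\sum_t(\col(b_t)-\col(a_t)+1)=r$;
\item $\row(a_1)=i$, $\row(b_s)=j$, and $\row(b_t)=\row(a_{t+1})$ for $t<s$;
\item for $t<s$, we have $\col(b_t)<\col(a_{t+1})$ if $\row(b_t)>k$, and $\col(b_t)\ge\col(a_{t+1})$ otherwise.
\end{itemize}
The only deep result that we quote is the following part of \cite[Theorem 10.1]{Pe}.

\begin{Theorem}[Peng]\label{T:peng}
Over $\C$, the assignment
\begin{equation}\label{e:phi}
D_i^{(r)}\mapsto T_{i,i;i-1}^{(r)},\qquad E_i^{(r)}\mapsto T_{i,i+1;i}^{(r)},\qquad F_i^{(r)}\mapsto T_{i+1,i;i}^{(r)}
\end{equation}
defines a homomorphism $\Ynls\to U(\p)$, and each $w$ in its image satisfies $\pr(\ad(x)w)=0$ for all $x\in\m$.
\end{Theorem}

\begin{Lemma}\label{L:phi}
$ $
\begin{enumerate}
\item[(a)] Over $\kk$, the assignment \eqref{e:phi} defines a homomorphism $\phi:\Ynls\to U(\g,e)$.
\item[(b)] For $r>s_{i,j}$ the element $\phi(X_{i,j}^{(r)})$ lies in $\cF'_rU(\p)$ and has weight $\epsilon_i-\epsilon_j$. Its symbol $\bar X_{i,j}^{(r)}:=\gr'_r\phi(X_{i,j}^{(r)})$ equals $\pm c_{i,j}^{(r-1)}$ plus terms of polynomial degree at least two.
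\end{enumerate}
\end{Lemma}

\begin{proof}
The elements in \eqref{e:phi} lie in $U(\p_\Z)$, and the relations have integer coefficients. So the relations hold in $U(\p_\Z)$, and hence in $U(\p)$. Over $\C$ we have $\Ad(1+tx)=\exp(t\ad x)$ for an even matrix unit $x\in\m$, and $\ad x$ preserves $U(\g)\m_\chi$. So \eqref{e:W} holds over $\C$ for these elements. These equations are identities in $U(\p_\Z)[t]$, so they hold over $\kk$. This proves (a).

For $|i-j|\le1$, part (b) can be read off from \eqref{e:T}, the linear term coming from the paths with one step. The general case follows from \eqref{e:Eij} and \eqref{e:cc}. Indeed, if two elements of $S(\p)$ have no constant term, then the linear term of their Poisson bracket is the bracket of their linear terms.
\end{proof}

\subsection{Twisted invariants in $S(\p)$}
Let $\bar\pr:S(\g)\to S(\p)$ be the homomorphism which is the identity on $\p$ and is $\chi$ on $\m$. It is the associated graded map of $\pr$. Let $I$ be the set of $w\in S(\p)$ satisfying \eqref{e:W} with $\bar\pr$ in place of $\pr$. Let $I_\ev$ be the set of $w\in S(\p_\ev)$ satisfying these conditions for even $x$.

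For a matrix unit $x\in\g(-j)$, the map $\ad x$ lowers Kazhdan degree by $j$, and the coefficient of $t^m$ in $\Ad(1+tx)$ lowers it by $mj$. Hence $I$ and $I_\ev$ are graded by Kazhdan degree, and $\gr'U(\g,e)\sub I$.

For $h\in\t$, define $\lambda_h(x)=\str((e+h)x)$ and
$$
K_h=\{y\in\p\mid\lambda_h([x,y])=0\text{ for all }x\in\m\}=\{y\in\p\mid[y,e+h]\in\h\}.
$$
The two descriptions agree because the supertrace form is invariant and pairs $\m$ perfectly with $\n$. In particular $K_0=\g^e$. Given $0\ne f\in S(\p)$, we substitute $y+\lambda_h(y)$ for each $y\in\p$, and let $\low_h(f)$ be the nonzero component of least polynomial degree in the result.

\begin{Lemma}\label{L:low}
If $0\ne f\in I$, then $\low_h(f)\in S(K_h)$. If $0\ne f\in I_\ev$, then $\low_h(f)\in S(K_h\cap\p_\ev)$.
\end{Lemma}

\begin{proof}
Use the coordinates $y'=y-\lambda_h(y)$, and note that $\lambda_h=\chi$ on $\m$. For an even matrix unit $x\in\m$, the homomorphism $\bar\pr\circ\Ad(1+tx)$ sends $y'$ to
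$$
y'+t\lambda_h([x,y])+(\text{terms of degree at least two in $t$ and the coordinates}).
$$
Comparing terms of least degree, we see that $\low_h(f)$ is invariant under the translation $y\mapsto y+t\lambda_h([x,y])$, with $t$ an indeterminate. For odd $x$, the superderivation $\bar\pr\circ\ad x$ sends $y'$ to $\lambda_h([x,y])$ plus a linear term. So $\low_h(f)$ is killed by the superderivation $y\mapsto\lambda_h([x,y])$.

The forms $\lambda_h([x,\cdot\,])$ span the annihilator of $K_h$ in $\p^*$. Choose a basis from among them, and a dual basis of a complement to $K_h$ in $\p$. We have shown that $\low_h(f)$ is independent of each of these dual variables. This proves the first claim, and the same argument inside $S(\p_\ev)$ proves the second.
\end{proof}

\subsection{The isomorphism and the Miura map}
The {\em Miura map} $\mu:U(\p)\to U(\h)$ is the homomorphism induced by the projection $\p\to\h$. Its associated graded map $\bar\mu:S(\p)\to S(\h)$ has kernel $\n S(\p)$, and $\mu\xi=\xi\bar\mu$.

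\begin{Theorem}\label{T:iso}
$ $
\begin{enumerate}
\item[(a)] The ordered monomials in the $\phi(X_{i,j}^{(r)})$, $(i,j,r)\in J$, whose superscripts sum to at most $d$ form a basis of $\cF'_dU(\g,e)$. Moreover $\gr'U(\g,e)=I$, and $\phi$ is an isomorphism.
\item[(b)] The restriction of $\mu$ to $U(\g,e)$ is injective.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let a subscript $d$ denote the component of Kazhdan degree $d$. Filtering $I_d$ by least polynomial degree and applying Lemma \ref{L:low} with $h=0$, we get $\dim I_d\le\dim S(\g^e)_d$. The ordered monomials in the $\bar X_{i,j}^{(r)}$, $(i,j,r)\in J$, of degree $d$ lie in $\gr'_dU(\g,e)\sub I_d$. By Lemma \ref{L:phi}(b), their lowest terms form a basis of $S(\g^e)_d$. Hence they form a basis of $\gr'_dU(\g,e)=I_d$. Thus $\phi$ sends the spanning set of Lemma \ref{L:span} to a basis, and (a) follows.

For (b), choose $h\in\t$ with distinct diagonal entries. If $0\ne y\in\n$ has lowest component $y_j\in\g(j)$, then $[y,e+h]$ has the nonzero component $[y_j,h]$ in $\g(j)$. Hence $K_h\cap\n=0$, and so $S(K_h)\cap\n S(\p)=0$. Suppose that $0\ne w\in U(\g,e)$ and $\mu(w)=0$. Then the symbol $f$ of $w$ lies in $I\cap\n S(\p)$. Since $\lambda_h(\n)=0$, we have $\low_h(f)\in\n S(\p)$, contradicting Lemma \ref{L:low}.
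\end{proof}

\section{Centres and reduced versions}\label{S:cent}

In this section $\eta$ is an even linear form on $\g$ which agrees with $\chi$ on $\m$. We write $f(\eta)$ for the value of $f\in S(\p)$ at $\eta$.

\subsection{Reduced truncated shifted super Yangians}\label{ss:pY}
For $\kappa_i=\kappa_j$ and $r>s_{i,j}$ we define $P_{i,j}^{(r)}\in\Yns$ as follows. If $i\ne j$, then $P_{i,j}^{(r)}=(X_{i,j}^{(r)})^p$. If $i=j$, we use Lemma \ref{L:norm} and put
$$
D_i(u)D_i(u-1)\cdots D_i(u-p+1)=1+\sum_{r>0}P_{i,i}^{(r)}(u^p-u)^{-r}.
$$
The {\em $p$-centre} $Z_p(\Ynls)$ is the subalgebra of $\Ynls$ generated by all the $P_{i,j}^{(r)}$. We do not assume that it is central; this will follow from Theorem \ref{T:main}.

The {\em reduced truncated shifted super Yangian} $Y_{n,l}^\eta(\sigma)$ is the quotient of $\Ynls$ by the relations
\begin{equation}\label{e:reduced}
P_{i,j}^{(r)}=\bar X_{i,j}^{(r)}(\eta)^p\qquad\text{for }(i,j,r)\in J_\ev.
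\end{equation}
For $\eta=\chi$ the right hand sides vanish, and we denote the quotient by $Y^{[p]}_{n,l}(\sigma)$. If all rows are even, the unitriangular change of variables in Lemma \ref{L:norm} shows that $Z_p(\Ynls)$ and $Y^{[p]}_{n,l}(\sigma)$ agree with the algebras defined in \cite[Section 4]{GT3}.

\subsection{The $p$-centre of $U(\g,e)$}
We define $Z_p(\g,e)=U(\g,e)\cap\xi(S(\p))$, which is central in $U(\g,e)$. The next lemma is the super analogue of \cite[Lemma 4.6]{GT3}.

\begin{Lemma}\label{L:Zp}
$ $
\begin{enumerate}
\item[(a)] We have $Z_p(\g,e)=\xi(I)$, and this is the polynomial algebra on the $\xi(\bar X_{i,j}^{(r)})$ with $(i,j,r)\in J_\ev$.
\item[(b)] The $p$-restricted monomials in the $\phi(X_{i,j}^{(r)})$, $(i,j,r)\in J$, form a basis of $U(\g,e)$ over $Z_p(\g,e)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $f\in S(\p)$, let $f^\circ\in S(\p_\ev)$ be obtained by setting the odd vectors to zero, so that $\xi(f)=\xi(f^\circ)$. An even matrix unit $x\in\m$ has $\xi(x)=x^p$, and therefore $\pr\circ\,\xi=\xi\circ\bar\pr$. Also $\xi$ commutes with $\Ad(1+tx)$, and $\xi(f)$ is central in $U(\g)$. Hence $\xi(f)\in U(\g,e)$ if and only if $f^\circ\in I_\ev$. This holds whenever $f\in I$.

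The linear terms of the $(\bar X_{i,j}^{(r)})^\circ$ with $(i,j,r)\in J_\ev$ form a basis of $\g^e_\ev$. So the dimension count in the proof of Theorem \ref{T:iso}(a), now using the second claim of Lemma \ref{L:low}, shows that these elements freely generate $I_\ev$. This proves (a).

By \eqref{e:xitop} the symbol of $\xi(\bar X_{i,j}^{(r)})$ is $(\bar X_{i,j}^{(r)})^p$. So (b) follows from Theorem \ref{T:iso}(a) by passing to associated graded algebras.
\end{proof}

\subsection{Reduced finite $W$-superalgebras}
The algebras $U_\eta(\g)$ and $U_\eta(\p)$ are the quotients of $U(\g)$ and $U(\p)$ by the relations $\xi(x)=\eta(x)^p$. The {\em reduced finite $W$-superalgebra} $U_\eta(\g,e)$ is the quotient of $U(\g,e)$ by the relations $\xi(f)=f(\eta)^p$ for $f\in I$. Following \cite{GT3}, the {\em restricted finite $W$-superalgebra} $U^{[p]}(\g,e)$ is the image of $U(\g,e)$ in the restricted enveloping algebra $U^{[p]}(\p)=U_\chi(\p)$.

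Results of the following kind are due to Premet \cite{Pr} and, for superalgebras, to Wang--Zhao \cite{WZ}; see also \cite{GT1,ZS}. We need an arbitrary pyramid, prime and $\eta$, so we give a proof. It is modelled on Skryabin's appendix to \cite{Pr}.

\begin{Theorem}\label{T:morita}
$ $
\begin{enumerate}
\item[(a)] The natural map $U_\eta(\g,e)\to U_\eta(\p)$ is injective. In particular $U_\chi(\g,e)=U^{[p]}(\g,e)$.
\item[(b)] $U_\eta(\g)\cong\Mat_\delta(U_\eta(\g,e))$, where $\delta=p^{\dim\m_\ev}2^{\dim\m_\od}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The quotient $Q=U_\eta(\g)/U_\eta(\g)\m_\chi$ is a $(U_\eta(\g),U_\eta(\g,e))$-bimodule, which we identify with $U_\eta(\p)$ by the PBW theorem. Filter $Q$ by placing $\g(j)\sub\p$ in degree $2j+1$. Then $\gr Q$ is the quotient of $S(\p)$ by the $p$th powers of the even vectors. A product of $s$ vectors of total Kazhdan degree $d$ now has degree $2d-s$. So by Lemma \ref{L:phi}(b), the symbol of $\phi(X_{i,j}^{(r)})$ in $\gr Q$ is $\pm c_{i,j}^{(r-1)}$.

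Let $\a$ be a complement to $\g^e$ in $\p$, graded by degree and parity. It has the same even and odd dimensions as $\m$. Since $K_0=\g^e$, the pairing $\chi([x,y])$ between $\m$ and $\a$ is perfect. Choose homogeneous dual bases $x_1,\dots,x_m$ of $\m$ and $y_1,\dots,y_m$ of $\a$.

Passing to $\gr Q$, we see that $Q$ has a basis of products $vw$, where $v$ is a $p$-restricted monomial in the $y_i$ and $w$ is a $p$-restricted monomial in the $\phi(X_{i,j}^{(r)})$, $(i,j,r)\in J$. The monomials $w$ span $U_\eta(\g,e)$ by Lemma \ref{L:Zp}(b). This proves (a), and shows that $Q$ is a free right $U_\eta(\g,e)$-module of rank $\delta$.

We claim that for homogeneous $x\in\g(-j)\sub\m$, the operator $x-\chi(x)$ lowers degrees in $Q$ by $2j-1$, and induces on $\gr Q$ the superderivation $y\mapsto\chi([x,y])$. The operator kills $1$. We argue by induction on the length of a product of vectors in $\p$, using
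$$
(x-\chi(x))yq=[x,y]q\pm y(x-\chi(x))q\qquad(y\in\g(k)\sub\p).
$$
The operator $[x,y]-\chi([x,y])$ raises the degree of $q$ by at most $2(k-j)+1$; this is clear if $k\ge j$, and holds by induction otherwise. That is less than the predicted shift $2(k-j)+2$. The scalar $\chi([x,y])$ is nonzero only if the predicted shift is $0$. The claim follows.

Now $U_\eta(\g)$ has a basis of $p$-restricted monomials in a homogeneous basis of $\p$ followed by the $x_i-\chi(x_i)$. By the claim, these induce the operators $f\partial^{\beta}$ on $\gr Q$, where $f$ runs over a monomial basis of $\gr Q$ and $\partial^\beta$ over the $p$-restricted monomials in the $\partial/\partial y_i$. These operators are linearly independent: apply a relation to $y^\beta$, with $|\beta|$ least among the exponents that occur. Hence $U_\eta(\g)$ embeds in $\End_{U_\eta(\g,e)}(Q)\cong\Mat_\delta(U_\eta(\g,e))$. Both algebras have dimension $\delta\dim Q$, which proves (b).
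\end{proof}

\section{Weights and wide pyramids}\label{S:wide}

\subsection{Elements of small degree}
The PBW theorem leaves little room for elements whose degree is small compared with the shifts.

\begin{Lemma}\label{L:small}
Let $w\in\cF'_dU(\g,e)$.
\begin{enumerate}
\item[(a)] If $w$ has weight $p(\epsilon_i-\epsilon_j)$ with $i\ne j$, and $d<p(s_{i,j}+1)$, then $w=0$.
\item[(b)] If $w$ has weight zero and $s_{k,k+1}\ge d$ for all $k$, then $w$ is a polynomial in the $\phi(D_i^{(r)})$ with $r\le p_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Theorem \ref{T:iso}(a), $w$ is a combination of PBW monomials of the same weight whose superscripts sum to at most $d$. In such a monomial, let $m_k$ and $m'_k$ count the factors of the form $E_{i',j'}^{(r)}$ and $F_{i',j'}^{(r)}$ with $i'\le k<j'$. The coefficients of $\epsilon_1,\dots,\epsilon_k$ in its weight sum to $m_k-m'_k$.

For (a), suppose that $i<j$. Then $m_k\ge p$ for $i\le k<j$. A factor $E_{i',j'}^{(r)}$ has $r\ge1+\sum_{i'\le k<j'}s_{k,k+1}$. So the superscripts sum to at least
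$$
m_i+\sum_{i\le k<j}m_ks_{k,k+1}\ge p(1+s_{i,j})>d,
$$
and no monomial can occur. The case $i>j$ is the same, with $F$ in place of $E$.

In (b), every $E_{i',j'}^{(r)}$ has $r>d$. So $m_k=0$ for all $k$, and then $m'_k=0$ for all $k$.
\end{proof}

\subsection{The Harish-Chandra projection}
Write $\h=\uu^-\oplus\t\oplus\uu$, where $\uu$ and $\uu^-$ are spanned by the $e_{a,b}\in\h$ with $\row(a)<\row(b)$ and $\row(a)>\row(b)$ respectively. Let $U(\h)_0$ be the subalgebra of weight zero. By the PBW theorem, $U(\h)_0\cap U(\h)\uu=U(\h)_0\cap\uu^-U(\h)$ is an ideal complementary to $U(\t)$. The projection $\zeta:U(\h)_0\to U(\t)$ along it is therefore a homomorphism.

The next calculation follows \cite[Lemmas 5.4 and 5.6]{GT3}. We put $z_a=\te_{a,a}$; these elements freely generate the commutative algebra $U(\t)$.

\begin{Lemma}\label{L:HC}
$ $
\begin{enumerate}
\item[(a)] The map $\zeta\mu$ is injective on the subalgebra generated by the $\phi(D_i^{(r)})$ with $r\le p_i$.
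\item[(b)] For all $i$ and $r>0$ we have $\zeta\mu\phi(P_{i,i}^{(r)})=\zeta\mu\xi(\bar X_{i,i}^{(r)})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The element $\mu\phi(D_i^{(r)})$ is given by \eqref{e:T} with $j=i$ and $k=i-1$, summed over the paths in which each step stays in one column.

Suppose that such a path has a step with $\row(a_t)<\row(b_t)$, and take the last one. From then on the row number weakly decreases to $i$, so it remains greater than $i-1$. Hence all later steps lie in columns strictly to the right. Thus $\te_{a_t,b_t}\in\uu$ supercommutes with all later factors, and $\zeta$ kills the term. In any other path all steps are of the form $(a,a)$, with $a$ moving strictly to the right along row $i$. Therefore
$$
\zeta\mu\phi(D_i(u))=\prod_{\row(a)=i}(1+z_au^{-1}).
$$
So $\zeta\mu$ sends the generators in (a) to elementary symmetric polynomials in disjoint sets of variables. These are algebraically independent, which proves (a).

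By \eqref{e:AS}, it also follows that $\zeta\mu\phi(P_{i,i}^{(r)})$ is the $r$th elementary symmetric polynomial in the $z_a^p-z_a$ with $\row(a)=i$. On the other hand, $\mu\xi(\bar X_{i,i}^{(r)})$ is the same sum over paths, with each $\te_{a,b}$ replaced by the central element $\kappa(a)\xi(e_{a,b})$. If $e_{a,b}\in\uu$, then $\xi(e_{a,b})$ is $e_{a,b}^p$ or $0$, so $\zeta$ kills the same terms as before. Finally $\kappa(a)\xi(e_{a,a})=z_a^p-z_a$, since $\kappa(a)$ and $\rho_{\col(a)}$ are integers. This proves (b).
\end{proof}

\subsection{Widening a pyramid}
Let $1\le k<n$. To {\em widen $\pi$ on the right at row $k$}, we insert a new column, occupying rows $k+1,\dots,n$, immediately to the right of the last box of row $k$. The result is a pyramid with the same signs. The shift $s_{k,k+1}$ increases by one, and all other shifts $s_{i,i+1}$ and $s_{i+1,i}$ are unchanged. Widening on the left at row $k$ is defined symmetrically, and increases $s_{k+1,k}$.

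Let $\hat\pi$ be obtained from $\pi$ by finitely many widenings, and mark the objects attached to $\hat\pi$ with a hat. The columns of $\pi$ appear in $\hat\pi$ in their original order, and we call them {\em old}.

\begin{Lemma}\label{L:widen}
There is a homomorphism $\omega:U(\hat\h)\to U(\h)$ with the following properties.
\begin{enumerate}
\item[(a)] If $Z$ is one of the generators $D_i^{(r)}$, $E_i^{(r)}$, $F_i^{(r)}$ for $\hat\sigma$, then $\omega\hat\mu\hat\phi(Z)=\mu\phi(Z)$.
\item[(b)] If $\hat w\in\cF'_rU(\hat\p)$ and $w\in\cF'_rU(\p)$ satisfy $\omega\hat\mu(\hat w)=\mu(w)$, then $\omega\hat\mu\xi(\gr'_r\hat w)=\mu\xi(\gr'_rw)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The superalgebra $\hat\h$ is the direct sum of $\h$ and a general linear superalgebra for each new column. Let $\bar\omega:\hat\h\to\h$ be the projection. For boxes $a,b$ in the same column of $\hat\pi$, let $\omega$ send the element $\te_{a,b}$ for $\hat\pi$ to the element $\te_{a,b}$ for $\pi$ if the column is old, and to $0$ otherwise. Equivalently,
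$$
\omega(e_{a,b})=\bar\omega(e_{a,b})+\delta_{a,b}\kappa(a)m_c,
$$
where the integer $m_c$ depends only on the column $c$. The supertrace on each column is a character, so this defines a homomorphism over $\Z$, and hence over $\kk$.

In \eqref{e:T}, the map $\hat\mu$ retains the paths in which each step stays in one column, and $\omega$ then retains those which use only old columns. For such paths the defining conditions and the signs depend only on the rows of the boxes and the relative order of the columns. This proves (a).

The map $\omega$ is filtered, and its associated graded map is induced by $\bar\omega$. Also $\omega\xi=\xi\bar\omega$, as one checks on matrix units using $m^p=m$ in $\kk$ for $m\in\Z$. So
$$
\omega\hat\mu\xi(\gr'_r\hat w)=\xi(\gr'_r\omega\hat\mu(\hat w))=\xi(\gr'_r\mu(w))=\mu\xi(\gr'_rw),
$$
which is (b).
\end{proof}

\section{The isomorphism of reduced versions}\label{S:proof}

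We can now compute the image of every generator of the $p$-centre.

\begin{Lemma}\label{L:exact}
For all $i,j$ with $\kappa_i=\kappa_j$ and all $r>s_{i,j}$, we have $\phi(P_{i,j}^{(r)})=\xi(\bar X_{i,j}^{(r)})$.
\end{Lemma}

\begin{proof}
Let $\Delta=\phi(P_{i,j}^{(r)})-\xi(\bar X_{i,j}^{(r)})$. This lies in $U(\g,e)$ by Lemma \ref{L:Zp}(a). In each case below we choose a wider pyramid $\hat\pi$, and show that the corresponding element $\hat\Delta\in U(\hat\g,\hat e)$ satisfies
\begin{equation}\label{e:goal}
\hat\Delta=0\qquad\text{and}\qquad\omega\hat\mu(\hat\Delta)=\mu(\Delta).
\end{equation}
Then $\Delta=0$ by Theorem \ref{T:iso}(b).

Suppose first that $i<j$. Let $\hat\pi$ be obtained by widening $r-s_{i,j}-1$ times on the right at row $i$, so that $r=\hat s_{i,j}+1$. The element $\hat\Delta$ has weight $p(\epsilon_i-\epsilon_j)$. By \eqref{e:xitop} its two terms have the same symbol in Kazhdan degree $rp$, so its degree is less than $p(\hat s_{i,j}+1)$. Hence $\hat\Delta=0$ by Lemma \ref{L:small}(a). Unwinding \eqref{e:Eij} gives
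$$
E_{i,j}^{(r)}=[\cdots[E_i^{(r-s_{i+1,j})},E_{i+1}^{(s_{i+1,i+2}+1)}],\dots,E_{j-1}^{(s_{j-1,j}+1)}].
$$
This expression does not involve $s_{i,i+1}$, so it is the same for $\sigma$ and $\hat\sigma$. Thus Lemma \ref{L:widen}(a) gives $\omega\hat\mu\hat\phi(E_{i,j}^{(r)})=\mu\phi(E_{i,j}^{(r)})$. Taking $p$th powers and applying Lemma \ref{L:widen}(b), we obtain the second equation in \eqref{e:goal}.

If $i>j$, the same argument applies to $F_{j,i}^{(r)}$ after widening $r-s_{i,j}-1$ times on the left at row $j$.

Finally let $i=j$, and choose $\hat\pi$ with $\hat s_{k,k+1}\ge rp$ for all $k$. The element $\hat\Delta$ has weight zero, and it has Kazhdan degree at most $rp$ by Lemma \ref{L:norm} and \eqref{e:xitop}. By Lemma \ref{L:small}(b) it lies in the subalgebra considered in Lemma \ref{L:HC}(a) for $\hat\pi$. It is killed by $\hat\zeta\hat\mu$ by Lemma \ref{L:HC}(b), so $\hat\Delta=0$. Since $P_{i,i}^{(r)}$ is a universal polynomial in the $D_i^{(m)}$, the second equation in \eqref{e:goal} again follows from Lemma \ref{L:widen}.
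\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} and Corollary \ref{C:morita}]
Part (a) is contained in Theorem \ref{T:iso}, and (b) is Lemma \ref{L:exact}. By Lemmas \ref{L:exact} and \ref{L:Zp}(a), the map $\phi$ sends every $P_{i,j}^{(r)}$ into $Z_p(\g,e)$, and sends those with $(i,j,r)\in J_\ev$ to a generating set. This proves (c).

The same two lemmas show that $\phi$ carries the relations \eqref{e:reduced} to generators of the kernel of the character $\xi(f)\mapsto f(\eta)^p$ of $Z_p(\g,e)$. So $\phi$ induces an isomorphism $Y^\eta_{n,l}(\sigma)\isoto U_\eta(\g,e)$. For $\eta=\chi$ the target is $U^{[p]}(\g,e)$ by Theorem \ref{T:morita}(a). This proves (d), and the corollary follows from Theorem \ref{T:morita}(b).
\end{proof}

\begin{thebibliography}{CHW}

\bibitem[BK]{BK} J.~Brundan and A.~Kleshchev, {\em Shifted Yangians and finite $W$-algebras}, Adv. Math. {\bf 200} (2006), 136--195.

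\bibitem[BT]{BT} J.~Brundan and L.~Topley, {\em The $p$-centre of Yangians and shifted Yangians}, Mosc. Math. J. {\bf 18} (2018), 617--657.

\bibitem[CHW]{CHW} H.~Chang, R.~Hou and H.~Wu, {\em Representations of the modular shifted super Yangian $Y_{1|1}(\sigma)$}, arXiv:2603.03766.

\bibitem[CH]{CH} H.~Chang and H.~Hu, {\em The centre of the modular super Yangian $Y_{m|n}$}, J. Lond. Math. Soc. (2) {\bf 107} (2023), 1074--1109.

\bibitem[GT1]{GT1} S.~M.~Goodwin and L.~Topley, {\em Modular finite $W$-algebras}, arXiv:1705.06223.

\bibitem[GT2]{GT2} S.~M.~Goodwin and L.~Topley, {\em Minimal dimensional representations of reduced enveloping algebras for $\gl_n$}, arXiv:1805.01327.

\bibitem[GT3]{GT3} S.~M.~Goodwin and L.~Topley, {\em Restricted shifted Yangians and restricted finite $W$-algebras}, arXiv:1903.03079.

\bibitem[Hu]{Hu} H.~Hu, {\em Parabolic presentations of the modular super Yangian $Y_{M|N}$ for arbitrary $0^M1^N$-sequences}, arXiv:2502.20810.

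\bibitem[LP]{LP} K.~Lu and Y.-N.~Peng, {\em Representations of shifted super Yangians and finite $W$-superalgebras of type A}, arXiv:2603.07541.

\bibitem[NS]{NS} B.~Nguyen and P.~Senesi, {\em Poisson structures on the centers of modular Yangians}, arXiv:2612.37960.

\bibitem[Pe]{Pe} Y.-N.~Peng, {\em Finite $W$-superalgebras via super Yangians}, Adv. Math. {\bf 377} (2021), 107459; arXiv:2001.08718.

\bibitem[Pr]{Pr} A.~Premet, {\em Special transverse slices and their enveloping algebras}, with an appendix by S.~Skryabin, Adv. Math. {\bf 170} (2002), 1--55.

\bibitem[WZ]{WZ} W.~Wang and L.~Zhao, {\em Representations of Lie superalgebras in prime characteristic I}, Proc. Lond. Math. Soc. (3) {\bf 99} (2009), 145--167.

\bibitem[ZS]{ZS} Y.~Zeng and B.~Shu, {\em Finite $W$-superalgebras for basic Lie superalgebras}, J. Algebra {\bf 438} (2015), 188--234.

\end{thebibliography}

\end{document}
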